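\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\ep{\varepsilon}
\def\p{\partial}
\def\WF{\operatorname{WF}_A}
\def\dist{\operatorname{dist}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}

\title[Analytic Liv\v{s}ic regularity]{Analytic Liv\v{s}ic regularity for partially hyperbolic diffeomorphisms with nearly neutral center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an analytic Anosov diffeomorphism, continuous solutions of the cohomological equation with analytic data are analytic. Wilkinson extended the smooth regularity theory to accessible partially hyperbolic diffeomorphisms under bunching conditions, but the analytic case stayed open. We prove analyticity whenever the center is nearly neutral. This $C^1$-open condition follows from the hypothesis under which Wilkinson obtains $C^\infty$ solutions. The center may have any dimension, and neither dynamical coherence nor an invariant volume is assumed. More generally, continuous functions that are uniformly analytic along stable and unstable leaves are analytic. So are smooth conjugacies to other analytic systems.
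\end{abstract}

\maketitle

\section{Introduction}

Over an Anosov diffeomorphism $f$, a continuous solution $\Phi$ of the cohomological equation
\begin{equation}\label{eq:coh}
\Phi\circ f-\Phi=\phi
\end{equation}
inherits the regularity of the data. This is due to Liv\v{s}ic \cite{Liv} in the H\"older category, to de la Llave, Marco, and Moriy\'on \cite{LMM} in the smooth category (see also Journ\'e \cite{J}), and to de la Llave \cite{dlL} in the real analytic category. The proofs of higher regularity use that the stable and unstable directions span the tangent space.

For partially hyperbolic $f$ they do not span, and one assumes accessibility instead. Katok and Kononenko \cite{KK} obtained smooth solutions when the strong bundles are smooth and satisfy a local form of accessibility. Wilkinson \cite[Theorem A]{W} removed these nongeneric assumptions. In particular, $\Phi\in C^\infty$ if the data are smooth and $f$ is accessible and strongly $r$-bunched for all $r$. The analytic part of the Anosov theory \cite[Theorem 0.1]{W} has no counterpart in her theorem, and it was left open. The strong bundles are in general only H\"older, so the results on separate analyticity along bracket generating analytic vector fields \cite{DH,HM} do not apply.

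Here we prove the analytic statement under a hypothesis weaker than bunching of all orders. We study the distribution $H$ annihilated by the analytic wave front sets of all leafwise analytic functions. Although $H$ has no regularity a priori, we show that it is of class $C^2$ and that the strong bundles lie in its Cauchy characteristic distribution. Accessibility then forces $H$ to be the whole tangent bundle.

The use of analytic Jacobians comes from \cite{dlL}. The idea of obtaining central regularity from homogeneity under holonomies comes from \cite{W,RSS}. Propositions \ref{prop:prop} and \ref{prop:curl} are modeled on propagation \cite{HT} and on analytic discs \cite{Tu} in CR geometry. For microlocal methods on foliations in the smooth category see \cite{RT,LP}.

After stating the results, we collect the dynamical tools in Section \ref{sec:prelim}. Section \ref{sec:WF} treats the wave front set, Section \ref{sec:proof} contains the proof of the main theorem, and Section \ref{sec:cor} derives the corollaries.

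\subsection{Leafwise analytic functions}

Let $M$ be a closed connected real analytic manifold with an analytic Riemannian metric. Let $f$ be an analytic partially hyperbolic diffeomorphism with splitting $TM=E^s\oplus E^c\oplus E^u$ and strong foliations $W^s$, $W^u$. It is \emph{accessible} if any two points are joined by finitely many arcs in leaves of these foliations.

For small $t\in E^u_x$ let $\gamma^u_x(t)$ be the point of the local leaf $W^u(x)$ such that $\exp_x^{-1}\gamma_x^u(t)$ has $E^u_x$-component $t$. Define $\gamma^s_x$ in the same way.

\begin{definition*}
A continuous function $g:M\to\C$ is \emph{$su$-analytic} if there are $R,C>0$ such that all the functions $g\circ\gamma^u_x$ and $g\circ\gamma^s_x$ extend holomorphically to the complex ball of radius $R$ and are bounded there by $C$.
\end{definition*}

\subsection{Nearly neutral center}

Taking maxima over $M$ and over both signs, put
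\begin{gather*}
\chi^+=\lim_{n\to\infty}\tfrac1n\log\|Df^{\pm n}\|,\qquad
\chi^c=\lim_{n\to\infty}\tfrac1n\log\|Df^{\pm n}|_{E^c}\|,\\
\chi^-=-\lim_{n\to\infty}\tfrac1n\log\max\{\|Df^{n}|_{E^s}\|,\|Df^{-n}|_{E^u}\|\},
\end{gather*}
with $\chi^c=0$ if $E^c=0$. We say that the center is \emph{nearly neutral} if
\begin{equation}\label{eq:nn}
\chi^c\chi^+<\ep_0(\chi^-)^2,
\end{equation}
where $\ep_0>0$ is a small absolute constant determined by the proof.

Condition \eqref{eq:nn} is $C^1$-open, since $\chi^+$, $\chi^c$, and $-\chi^-$ are upper semicontinuous. Strong $r$-bunching in the sense of \cite{W} gives $\chi^c\le\chi^+/r$, so it implies \eqref{eq:nn} when $r>\ep_0^{-1}(\chi^+/\chi^-)^2$. In particular, \eqref{eq:nn} holds near time-one maps of Anosov flows and frame flows, compact group extensions of Anosov diffeomorphisms, and partially hyperbolic affine maps with neutral center.

\subsection{Main results}

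\begin{theorem}\label{thm:main}
Let $f$ be an accessible analytic partially hyperbolic diffeomorphism with nearly neutral center. Then every $su$-analytic function is real analytic on $M$.
\end{theorem}

\begin{corollary}\label{cor:liv}
Let $f$ be as in Theorem \ref{thm:main} and let $\phi$ be real analytic. Then every continuous solution of \eqref{eq:coh} is real analytic.
\end{corollary}

\begin{corollary}\label{cor:conj}
Let $f$ be as in Theorem \ref{thm:main} and let $F$ be an analytic diffeomorphism of a closed analytic manifold $N$. Then every $C^\infty$ map $h:M\to N$ with $h\circ f=F\circ h$ is real analytic.
\end{corollary}

\begin{remark*}
The product of an Anosov map with the identity shows that accessibility cannot be omitted. We do not determine whether \eqref{eq:nn} can be omitted.
\end{remark*}

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

Iterates of $f$ have the same strong foliations. So we may assume that, for some $0<\tau<1$ and $L\ge1$,
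\[
\|Df|_{E^s}\|,\ \|Df^{-1}|_{E^u}\|\le\tau,\qquad
\|Df^{\pm1}|_{E^c}\|\le\tau^{-\ep},\qquad
\|Df^{\pm1}\|\le\tau^{-L},
\]
where $\ep=\ep_0/L$. If $d(x,x')\le\tau^{4Ln}$, then the differentials $Df^{\pm n}$ at $x$ and $x'$ differ by $O(\tau^n)$, and hence the two splittings agree up to $O(\tau^{n/2})$. Thus the splitting is $\theta$-H\"older, where
\[
\theta=1/(10L),\qquad \ep=10\ep_0\theta.
\]
Constants may depend on $f$, but $O(\ep_0)$ in an exponent has an absolute constant. Nearby tangent spaces are compared in charts. Statements about $W^u$ also hold for $W^s$, with $f$ replaced by $f^{-1}$. We write $\gamma_x=\gamma^u_x$.

The \emph{chart at $x$} is $\exp_x$. In these charts $f^{\pm1}$ extend holomorphically to complex balls of a fixed radius. Unless Euclidean coordinates are being used, the norm on $T_xM\otimes\C$ is the maximum of the norms of the components $v^s,v^c,v^u$.

\subsection{Complex orbits}

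We use a boundary value problem of Shilnikov type \cite{Sh}. Let $p\le q\le p'$ be integers. An \emph{orbit along $x$} is a sequence $v_j\in T_{f^jx}M\otimes\C$, $p\le j\le p'$, with $|v_j|\le\rho$ and $v_{j+1}=f(v_j)$ in the charts. Its \emph{data} are $b=(v^s_p,v^c_q,v^u_{p'})$. For $\kappa\in\{2\ep,1/2\}$ put
\[
\|v\|_\kappa=\max_j\tau^{\kappa|j-q|}|v_j|,\qquad
\|b\|_\kappa=\max\{\tau^{\kappa(q-p)}|v^s_p|,\ |v^c_q|,\ \tau^{\kappa(p'-q)}|v^u_{p'}|\}.
\]

\begin{lemma}\label{lem:bvp}
There is $\rho>0$, independent of $x,p,q,p'$, such that:

\textup{(i)} Any two orbits satisfy $\|v-v'\|_\kappa\le2\|b-b'\|_\kappa$.

\textup{(ii)} If $2\|b\|_{2\ep}<\rho\min_j\tau^{2\ep|j-q|}$, then there is an orbit with data $b$. It is holomorphic in $b$ and real for real $b$.
\end{lemma}

\begin{proof}
In the charts, $f=Df+\mathcal R$, where $\mathcal R$ has Lipschitz constant $O(\rho)$. Apply variation of constants to the three components, starting from $p$, $q$, and $p'$, respectively. The orbit equation becomes $v=\mathcal Sb+\mathcal G\mathcal R(v)$, with linear operators $\mathcal S$ and $\mathcal G$. Since $\ep<\kappa<1$, we have $\|\mathcal S\|\le1$, and $\|\mathcal G\|$ is bounded by a geometric series. For small $\rho$ the Lipschitz constant of $\mathcal G\mathcal R$ is at most $1/2$. This gives (i), and iteration gives (ii).
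\end{proof}

Take $p=q=-n$, $p'=0$, and $b=(z,Df^{-n}y,t)$, and put
\[
\Psi_n(t,\zeta)=v_0,\qquad \zeta=(y,z).
\]
Here $t$, $y$, $z$ lie in the complexifications of $E^u_x$, $E^c_x$, $E^s_{f^{-n}x}$. The map $\Psi_n$ is defined for $|t|<\rho/2$ and $|\zeta|<\rho\tau^{3\ep n}/2$. It is biholomorphic onto its image, because $v_0$ determines $b$. Its $E^u_x$-component is $t$, and $D\Psi_n(0)(t,y,z)=t+y+Df^nz$.

By Lemma \ref{lem:bvp}(i), the orbit of $\Psi_n(t,0)$ satisfies $|v_{-j}|\le2\tau^{j/2}|t|$. Another application of (i) shows that $\Psi_n(t,0)$ converges uniformly as $n\to\infty$, and that the limit is $\gamma_x(t)$ for small real $t$. Thus $\gamma_x$ is holomorphic on a fixed ball, and
\begin{equation}\label{eq:contr}
|f^{-j}\gamma_x(t)|\le2\tau^{j/2}|t|\quad\text{in the chart at }f^{-j}x.
\end{equation}

Fix $\rho_1\ll\rho$. The complexified unstable leaves through real points within $3\rho_1$ of $x$ contain graphs $\ell(t)$ over $|t|<\rho_1$, which we call \emph{plaques}. Suppose that $n$ is large and that $\ell$ contains a real point $\Psi_n(t_0,\zeta_0)$ with $|\zeta_0|\le\tau^{n/4}$. By \eqref{eq:contr}, the backward iterates of $\ell(t)$ form an orbit along $x$, and at time $-n$ they vary with $t$ by $O(\tau^{n/2})$. Hence
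\begin{equation}\label{eq:flat}
\ell(t)=\Psi_n(t,\zeta(t)),\qquad |\zeta(t)-\zeta_0|\le\tau^{n/3}\quad\text{for complex }|t|<\rho_1.
\end{equation}

The next lemma allows us to deform integration contours inside the leaves, as in \cite{dlL}.

\begin{lemma}\label{lem:jac}
In an analytic chart centered at $x$ use coordinates $(t,z)\in E^u_x\times(E^c_x\oplus E^s_x)$, and let $\ell_z$ be the plaque through $(0,z)$. There are functions $J_z$, holomorphic and uniformly bounded on a fixed ball, such that on a small union of real plaques
\[
\int G=\iint G(\ell_z(t))J_z(t)\,dt\,dz .
\]
\end{lemma}

\begin{proof}
The unstable holonomy between the transversals over $0$ and over $t$ is absolutely continuous \cite{PS,BP}. Its Riemannian Jacobian is
\[
\prod_{j\ge0}\frac{\operatorname{Jac}(Df^{-1}|V_j(0))}{\operatorname{Jac}(Df^{-1}|V_j(t))},
\]
where $V_j(t)$ is the image under $Df^{-j}$ of the tangent space of the transversal at $\ell_z(t)$. In the chart at $f^{-j}\ell_z(0)$, the space $V_j(t)$ is the graph of a linear map $S_j(t):E^c\oplus E^s\to E^u$. By \eqref{eq:contr}, $|S_{j+1}|\le\tau^{1-\ep}|S_j|+C\tau^{j/2}|t|$ for small complex $t$. So $|S_j|\le C\tau^{j/2}$, and the Schwarz lemma gives $|S_j(t)-S_j(0)|\le C\tau^{j/2}|t|$. As $\operatorname{Jac}$ is analytic on the Grassmann bundle, the $j$th factor is holomorphic and equals $1+O(\tau^{j/2}|t|)$. Passing to Lebesgue measure only adds analytic factors.
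\end{proof}

\subsection{Linear holonomies}

A \emph{leg} is a pair of points in one strong leaf at leafwise distance at most $\rho_1$. A \emph{path} is a finite chain of legs. For nearby $x,x'$ let $I_{x,x'}:E^c_x\to E^c_{x'}$ be the center component of $D_x\exp_{x'}^{-1}$. For an unstable leg put
\[
P_{x,x'}=\lim_{n\to\infty}Df^n\circ I_{f^{-n}x,f^{-n}x'}\circ Df^{-n}|_{E^c_x}.
\]
Consecutive terms differ by $O(\tau^{(\theta-2\ep)n}d(x,x')^\theta)$. These are the usual holonomies of $Df|_{E^c}$; see \cite{ASV}. They are continuous, commute with $Df$, form a cocycle on each leaf, and satisfy
\begin{equation}\label{eq:hol}
P_{x,x'}=I_{x,x'}+O(d(x,x')^\theta).
\end{equation}
We write $P_\pi$ for their composite along a path $\pi$.

\begin{lemma}\label{lem:B}
Write $\gamma_x(t)=\Psi_n(t,\zeta_n(t))$. On a fixed complex ball, the maps $B_n(t)=\p_y\Psi_n(t,\zeta_n(t))$ converge uniformly to a holomorphic map $B_x(t)$, bounded independently of $x$. We have $B_x(0)e=e$, and $B_x(t)e-P_{x,\gamma_x(t)}e\in E^u$ for real $t$ and $e\in E^c_x$.
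\end{lemma}

\begin{proof}
Lemma \ref{lem:bvp} gives $|B_n|\le2\tau^{-3\ep n}$. Let $t$ be real, $x'=\gamma_x(t)$, and $|e|=1$. In the chart at $f^{-n}x$, the vector $Df^{-n}B_n(t)e$ has norm at most $2\tau^{-\ep n}$ and center component $Df^{-n}e$. The splittings at $f^{-n}x$ and $f^{-n}x'$ differ by $O(\tau^{\theta n})$. So, in the splitting at $x'$, the vector $B_n(t)e$ has center component $P_{x,x'}e+O(\tau^{\theta n/2})$ and stable component $O(\tau^{n/2})$. In the chart at $x$ it lies in $E^c_x\oplus E^s_x$, which is transverse to $E^u_{x'}$. Thus $B_n$ converges on the real ball, at the rate $\tau^{\theta n/2}$, to a limit with the stated properties.

Now interpolate and telescope, as is done for holomorphic approximants in \cite{Th,NRS}. On a smaller complex ball the two constants theorem gives $|B_{n+1}-B_n|\le C\tau^{(\theta/4-3\ep)n}$, which is summable.
\end{proof}

The next lemma is essentially contained in \cite{ASV,W}.

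\begin{lemma}\label{lem:paths}
There is $k$ such that any two points $x,x'$ are joined by a path $\pi$ with at most $k$ legs. It can be chosen so that $\|P_\pi-I_{x,x'}\|\to0$ uniformly as $d(x,x')\to0$.
\end{lemma}

\begin{proof}
Fix $o\in M$. By Baire's theorem, for some $l$ the compact space $K_1$ of paths from $o$ with $l$ legs has an endpoint set containing an open set $U_1\ne\emptyset$. By repeated finite subdivision, choose compact sets $K_1\supset K_2\supset\cdots$ with diameters tending to $0$, whose endpoint sets contain nonempty open sets $U_i$ with $\overline U_{i+1}\subset U_i$. Let $\{\pi_0\}=\bigcap K_i$. Its endpoint $z$ lies in all $U_i$. So points tending to $z$ are endpoints of paths tending to $\pi_0$.

Given $x$, join it to $z$ by a path with legs shorter than $\rho_1$. Continue this path to nearby initial points $x'$, and return to $o$ along paths near $\pi_0$. We get paths $\pi_{x'}$ from $x'$ to $o$, all with the same number of legs, which tend to $\pi_x$ as $x'\to x$. Compactness gives a uniform bound on the number of legs needed to join two points. Repeating the construction with this bound, and following $\pi_{x'}$ by the reverse of $\pi_{x''}$, we obtain the last assertion for $x',x''\to x$. It is uniform by compactness.
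\end{proof}

We also need the following observation.

\begin{itemize}
\item[(T)] Let $S$ be a $C^1$ disc through $q$ which is a graph of small slope over a ball in $E^c_q$. If $\delta=d(p,q)$ is small, also compared with the radius of the ball, then $p$ is joined to $S$ by two legs of length $O(\delta)$.
\end{itemize}
Indeed, the endpoint of two legs with parameters $t\in E^u_q$ and $t'\in E^s_q$ of size $O(\delta)$ is continuous in $(t,t')$ and equals $p+t+t'+o(\delta)$. So Brouwer's theorem applies.

\section{The analytic wave front set}\label{sec:WF}

We use two standard facts about the analytic wave front set of a bounded function $u$ on a bounded neighborhood $U$ of $0\in\R^d$.

\begin{itemize}
\item[(W1)] Let $q$ be any positive definite quadratic form and $\eta\neq0$. Then $(0,\eta)\notin\WF(u)$ if and only if
\[
\int_Uu(x)e^{-i\lambda\eta(x)-\lambda q(x-w)}\,dx
\]
decays exponentially as $\lambda\to\infty$, uniformly for $w$ in a complex neighborhood of $0$; see \cite{Sj,Bony}.
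\item[(W2)] If closed cones $K_0,\dots,K_m$ cover $\R^d\setminus0$, then locally $u=\sum u_j$ with $\WF(u_j)\subset\WF(u)\cap(\R^d\times K_j)$. If all elements of $K_j$ are positive on a vector $v$, then $u_j$ is locally the boundary value of a holomorphic function of temperate growth on a truncated wedge around the direction $iv$; see \cite[Corollary 8.4.13, Theorem 8.4.15]{Ho}.
\end{itemize}

\subsection{Propagation along the leaves}

We identify $(E^c)^*$ with the annihilator of $E^s\oplus E^u$.

\begin{proposition}\label{prop:prop}
If $g$ is $su$-analytic, then $\WF(g)\subset(E^c)^*$. Moreover, $\WF(g)$ is invariant under $\eta\mapsto\eta\circ P_\pi^{-1}$ for every path $\pi$.
\end{proposition}

\begin{proof}
Suppose that $\eta(e)<0$ for some $e\in E^u_x$. In (W1), let $U$ be a small union of plaques. Using Lemma \ref{lem:jac}, deform $t$ to $t+is\chi(t)e$, where $\chi$ is a cutoff equal to $1$ near $0$. For $w=0$, the real part of the exponent is at most $-\lambda(cs\chi+c|\ell_z(t)|^2-Cs^2\chi^2)$. For small $s>0$ this is at most $-c'\lambda$ on the whole contour, and such a bound persists for small $w$. The first assertion follows.

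For the second, fix a small $R$ such that $g\circ\ell$, $J_z$, and $B_x$ are holomorphic and bounded for $|t|<2R$ on all plaques near $x$. Let $x'=\gamma_x(t_1)$ with $|t_1|<R/8$, let $0\ne\eta\in(E^c_x)^*$, and suppose that $\eta'=\eta\circ P_{x,x'}^{-1}\notin\WF(g)$. By symmetry and the cocycle property, it suffices to show that $\eta\notin\WF(g)$.

Put $\delta=\tau^{n/4}$ with $n$ large, and use the coordinates $(t,\zeta)$ given by $\Psi_n$. In them $\eta$ becomes the linear form $\eta(y)$. Let $U$ be the union of the real plaques over $|t|<R$ through the points $(0,\zeta)$, $|\zeta|<\delta$. By \eqref{eq:flat}, it contains $\{|t|<R,\ |\zeta|<\delta/2\}$. For complex $|a|<R/4$ and $|b|<\delta^2$ put
\[
G_\lambda(a,b)=\int_Ug(\Psi_n(t,\zeta))\,e^{-i\lambda\eta(y)-\lambda(t-a)^2-\lambda(\zeta-b)^2/\delta}\,dt\,d\zeta .
\]
On each plaque deform $t$ to $t+i\chi(t)\Im a$, where $\chi=1$ for $|t|\le R/2$. The Gaussian in $t$ then has modulus at most $1$, and $|\Im\zeta|\le\tau^{n/3}$ by \eqref{eq:flat}. Therefore
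\begin{equation}\label{eq:G1}
\log|G_\lambda(a,b)|\le C\tau^{n/3}\lambda+C_n.
\end{equation}
We claim that there are $R',c>0$, independent of $n$, such that
\begin{equation}\label{eq:G2}
\log|G_\lambda(a,b)|\le-c\delta\lambda+C_n\qquad\text{for real }a\text{ with }|a-t_1|<R'.
\end{equation}

No $\vartheta\in\WF(g)_{x'}$ is a positive multiple of $\eta'$. Hence there is $e\in E^c_x$ with $\eta(e)<0$ and
\[
\vartheta(B_x(t_1)e)=\vartheta(P_{x,x'}e)>0.
\]
By compactness and (W2), we can write $g=\sum_{j=0}^mg_j$ near $x'$. Here $g_0$ is analytic, and $g_j$ extends to a wedge around $iB_x(t_1)e_j$, where $\eta(e_j)<0$. Choose also $e_0$ with $\eta(e_0)<0$.

The first two derivatives of $\Psi_n$ in $\zeta$ are $O(\tau^{-6\ep n})$. So Lemma \ref{lem:B} gives
\[
\Psi_n(t,\zeta)=\gamma_x(t)+o(1),\qquad \p_y\Psi_n(t,\zeta)=B_x(t)+o(1)
\]
as $n\to\infty$, uniformly for complex $|\zeta|<2\delta$. Consequently, for small $R',c_1>0$ and large $n$, the point $\Psi_n(t,y+ise_j,z)$ lies in the domain of $g_j$ whenever $t,\zeta$ are real, $|t-t_1|<3R'$, $|\zeta|<\delta/2$, and $0<s\le c_1\delta$.

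Insert in $G_\lambda$ a product cutoff supported in this real region and equal to $1$ for $|t-t_1|\le2R'$, $|\zeta|\le\delta/4$. The remainder is $O(e^{-c\delta\lambda})$ because of the Gaussians. In the $j$th term, shift $y$ by $ic_1\delta e_j$ using Stokes' formula for boundary values, as in the proof of \cite[Theorem 3.1.15]{Ho}. At height $s$ the real part of the exponent is at most
\[
\lambda\big(s\eta(e_j)+Cs^2/\delta-|\zeta|^2/\delta+C\delta^2\big).
\]
If $c_1$ is small, this is at most $-c\delta\lambda$ for $s=c_1\delta$. The same bound holds for all $s\le c_1\delta$ on the support of the $y$-derivatives of the cutoff, where $|\zeta|\ge\delta/4$. This proves \eqref{eq:G2}.

A real ball is not pluripolar. By the two constants theorem, \eqref{eq:G1} and \eqref{eq:G2} give
\[
\log|G_\lambda(a,b)|\le(-\mu c\tau^{n/4}+C\tau^{n/3})\lambda+C_n,\qquad |a|<R/8,
\]
with $\mu>0$ independent of $n$. Fix $n$ large and apply (W1).
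\end{proof}

Let $H_x\subset T_xM$ be the common kernel of all $\eta\in\WF(g)_x$, where $g$ ranges over all $su$-analytic functions. Put $H^c=H\cap E^c$. The class of $su$-analytic functions is invariant under $f$. Together with Proposition \ref{prop:prop}, this gives
\begin{equation}\label{eq:H}
Df(H)=H,\qquad H=E^s\oplus H^c\oplus E^u,\qquad P_\pi H^c_x=H^c_{x'}
\end{equation}
for each path $\pi$ from $x$ to $x'$. Thus $H$ has constant rank, and by \eqref{eq:hol}
\begin{equation}\label{eq:Hleg}
\dist(H_x,H_{x'})\le Cd(x,x')^\theta\quad\text{for every leg }(x,x').
\end{equation}
Theorem \ref{thm:main} says that $H=TM$. \emph{Until the end of Section \ref{sec:proof} we assume that $H\ne TM$.}

\subsection{A curl estimate}

\begin{lemma}\label{lem:psh}
Let $0<\delta<1$. Let $u$ be plurisubharmonic on $\C^2$ with $u(0)\ge-\delta$, and let $a_1,a_2$ be continuous on $[-3,3]^2$ and bounded by $C_0$. Assume for $k=1,2$ that, whenever the other variable is fixed in $[-3,3]$ and $z_k=x_k+iy$ ranges over $|z_k|<3$,
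\begin{itemize}
\item $u\le ya_k(x)+\delta$,
\item $ya_k(x)$ differs by at most $\delta$ from a harmonic function of $z_k$.
\end{itemize}
Then for each $\varphi\in C_c^\infty((-1,1)^2)$,
\[
\Big|\int(a_1\p_2\varphi-a_2\p_1\varphi)\,dx\Big|\le C(C_0,\varphi)\,\delta^{1/3}.
\]
\end{lemma}

\begin{proof}
A superharmonic function $v\ge0$ on the disc of radius $3$ satisfies $\int_{-1}^1v\,dx\le Cv(0)$. This follows from the Riesz decomposition, Harnack's inequality, and the same inequality for the Green function. Apply it to $v=h+2\delta-u$, where $h$ is the given harmonic function, first on $z_2=0$ and then for each real $z_1$. Since $u\le\delta$ and $|h|\le\delta$ at real points, we get $\int_{[-1,1]^2}|u|\le C\delta$.

Next we construct an analytic disc $Z=X+iY$ with $Z(0)=0$ and $Y_1Y_2=0$ on the unit circle. Write $\langle\cdot\rangle$ for the mean over the circle. Choose a smooth $Y_2\ne0$ of mean zero supported in the upper half circle; it determines $Z_2$. Then $X_2$ is not constant on the lower half circle, since otherwise $Z_2$ would be constant. So there is a smooth $Y_1$ of mean zero, supported there, with $\kappa=\langle Y_1X_2\rangle\ne0$. Both signs of $\kappa$ occur, and we may assume $|Z_k|\le1$. From $\langle\Im Z_kZ_l\rangle=0$ we get $\langle Y_kX_k\rangle=0$ and $\langle Y_2X_1\rangle=-\kappa$.

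We may assume $\varphi\ge0$. For $0<s\le1$, apply the submean inequality on the discs $x+sZ$ and integrate against $\varphi(x)$. The functions $\tilde a_k(x')=\int a_k(x+x')\varphi(x)\,dx$ have bounded derivatives, so
\[
-C\delta\le s\sum_k\langle Y_k\tilde a_k(sX)\rangle
=\kappa s^2\big(\p_2\tilde a_1(0)-\p_1\tilde a_2(0)\big)+O(s^3).
\]
Take $s=\delta^{1/3}$ and use both signs of $\kappa$.
\end{proof}

If $H$ is continuous, then near any point there are analytic coordinates $x=(x_\flat,x_\sharp)$ in which $H$ is the kernel of a vector valued form
\begin{equation}\label{eq:xi}
\xi=dx_\sharp-\Lambda(x)\,dx_\flat .
\end{equation}
For $p$ in a compact part of the chart and unit vectors $e_1\in E^u_p$, $e_2\in E^s_p$, put
\[
S_r(\varphi)=\int\big(\xi_{p+rx_1e_1+rx_2e_2}(e_1)\,\p_2\varphi-\xi_{p+rx_1e_1+rx_2e_2}(e_2)\,\p_1\varphi\big)\,dx_1dx_2 .
\]

\begin{proposition}\label{prop:curl}
If $H$ is $\sigma$-H\"older with $0<\sigma\le1$, then $S_r(\varphi)=O(r^{\sigma+\sigma\theta/6})$ for each $\varphi\in C_c^\infty((-1,1)^2)$, uniformly in $p,e_1,e_2$.
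\end{proposition}

\begin{proof}
At one point choose a basis of the annihilator of $H$ from the wave front sets of finitely many $su$-analytic functions. Transport it to $p$ by Lemma \ref{lem:paths} and Proposition \ref{prop:prop}; the resulting bases are uniformly nondegenerate. So it suffices to treat a bounded constant linear combination $\eta$ of the components of $\xi$ such that $\eta_p\in\WF(g)$, where $g$ belongs to a fixed finite set.

Take $p=0$, and put $A=r^{\sigma-1-\theta}$, $\delta=r^{\sigma\theta/2}$, and
\[
G_\lambda(w)=\int_Ug(x)e^{-i\lambda\eta_0(x)-\lambda A(x-w)^2}dx,
\]
where $U$ is a neighborhood of $0$ of fixed size. Let $x=x_1e_1+x_2e_2$ with $|x_k|\le3r$, let $|y|\le3r$, and let $w_*$ be complex with $|w_*|\le r^2$. We claim that for small $r$ and $\lambda\ge\lambda_0(r)$,
\begin{equation}\label{eq:cross}
\lambda^{-1}\log|G_\lambda(w_*+x+iye_k)|\le-y\eta_x(e_k)+Cr^{1+\sigma}\delta .
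\end{equation}

Let $k=1$. By Lemma \ref{lem:jac} we may deform $t$ to $t+i\chi(t)ye_1$ on the unstable plaques near $0$, with a fixed cutoff $\chi$. Points at a fixed distance from $0$ contribute $O(e^{-c\lambda})$, so we consider only $\chi=1$. Write $\tilde x=\ell_z(t)$, $d=|\tilde x-x|$, and $v=D\ell_z(t)e_1\in E^u_{\tilde x}$. Then
\[
\ell_z(t+iye_1)=\tilde x+O(r^2)+i(yv+O(r^3)),\qquad |v-e_1|\le C|\tilde x|^\theta,
\]
with real error terms. As $\eta_{\tilde x}(v)=\eta_0(e_1)=0$, we have
\begin{equation}\label{eq:etav}
\eta_0(v)=-\eta_{\tilde x}(e_1)+(\eta_0-\eta_{\tilde x})(v-e_1)
=-\eta_x(e_1)+O(d^\sigma+r^{\sigma+\theta}).
\end{equation}
So the real part of the exponent, divided by $\lambda$, is at most
\[
-y\eta_x(e_1)+Cr^{1+\sigma+\theta}+\big(Crd^\sigma+CAr^2d^{2\theta}-Ad^2/2\big).
\]
For a large constant $C'$, the bracket is negative if $d\ge C'r^{1+\theta/2}$. Otherwise it is at most $Cr^{1+\sigma}\delta$. This proves \eqref{eq:cross}; for $k=2$ use the stable plaques.

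Let $\ell$ be the unstable plaque through $x_2e_2$. Then $\ell(x_1e_1)=x+O(r^{1+\theta})$, and \eqref{eq:etav} gives
\[
-y\eta_x(e_1)=\eta_0\big(\Im\ell((x_1+iy)e_1)\big)+O(r^{1+\sigma}\delta).
\]
The first term on the right is harmonic in $x_1+iy$. The same argument applies for $k=2$.

Since $\eta_0\in\WF(g)$, (W1) provides $w_*$ and $\lambda\ge\lambda_0(r)$ with $|G_\lambda(w_*)|\ge\exp(-\lambda r^{1+\sigma}\delta)$. Now apply Lemma \ref{lem:psh}, with $C\delta$ in place of $\delta$, to
\[
u(z)=\frac{\log|G_\lambda(w_*+rz_1e_1+rz_2e_2)|}{\lambda r^{1+\sigma}},\qquad
a_k=-r^{-\sigma}\eta_{rx_1e_1+rx_2e_2}(e_k).\qedhere
\]
\end{proof}

\section{Proof}\label{sec:proof}

\subsection{Holomorphic approximation of the center}

A center foliation need not exist. At scale $r$ we replace its leaves and holonomies by holomorphic maps, defined at a much larger scale, with errors $O(r^4)$. All these maps are real at real points.

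\begin{lemma}\label{lem:disc}
Fix $k$ and $K$. For small $r$ and each $x$ there is a holomorphic map $\Delta_x$ from the ball of radius $r^{1/4}$ in $E^c_x\otimes\C$ to the chart at $x$, with $\Delta_x(0)=0$, $D\Delta_x(0)$ the inclusion, and $|D^2\Delta_x|\le r^{-1/20}$, which has the following properties.

\textup{(i)} For each unit vector $e\in E^u_x$ there is a holomorphic vector field $V$ along $\Delta_x$ with $V(0)=e$, $|V|\le2$, and $\dist(V(y),E^u)\le r^4$ for real $y$. The same holds for $E^s$.

\textup{(ii)} Put $\hat H_x(y)=D\Delta_x(y)^{-1}H_{\Delta_x(y)}\subset E^c_x$ for real $y$. Let $|y_0|\le Kr$, let $\pi$ be a path with at most $k$ legs from $x$ to $x'=\Delta_x(y_0)$, and put $A=I_{x',x}P_\pi$. There is a holomorphic map $h$ on $|y|<r^{1/3}$ with
\[
h(0)=y_0+O(r^4),\qquad Dh=A+O(r^{1/4}),
\]
such that for each real $y$ in this ball there is a real $y'$ with
\begin{equation}\label{eq:almost}
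|y'-h(y)|+\dist\big(\hat H_x(y'),Dh(y)\hat H_x(y)\big)=O(r^4).
\end{equation}
\end{lemma}

\begin{proof}
Let $n$ be minimal with $\tau^{\theta n}\le r^{15}$. Then $\tau^{-\ep n}\le r^{-O(\ep_0)}$. Call a quantity \emph{moderate} if it is at most $r^{-O(\ep_0)}$. We choose $\ep_0$ so that the finitely many moderate bounds below are at most $r^{-1/20}$.

Put $\Delta_x(y)=v_0$, where $v$ is the orbit on $[-2n,2n]$ with $q=0$ and data $(0,y,0)$. For $|j|\le2n$ the map $f^j\Delta_x$ is holomorphic and bounded on a ball of radius $\rho\tau^{4\ep n}/2$. Its differential at $0$ is $Df^j|_{E^c}$, which is moderate together with its inverse. Its second derivatives are moderate by the Cauchy estimates. In particular, for $|y|<r^{1/5}$ its tangent spaces are close to $E^c$.

(i) Let $V=\p_t\Psi_n\,e$, evaluated at $\Psi_n^{-1}\Delta_x(y)$. Lemma \ref{lem:bvp}(i) with $\kappa=1/2$ gives $|V|\le2$ and $|Df^{-n}V|\le2\tau^{n/2}$. So at real points the component of $V$ in $E^c\oplus E^s$ is $O(\tau^{(1/2-\ep)n})$.

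(ii) We treat separately each leg $(x_1,x_2)$ of $\pi$ and the final pair $(x_1,x_2)=(x',x)$. Put $m=-n$ for an unstable leg, $m=n$ for a stable leg, and $m=0$ for the final pair. Define $h_1$ by requiring that $f^m\Delta_{x_1}(y)$ and $f^m\Delta_{x_2}(h_1(y))$ have the same center component in the chart at $f^mx_2$. By the inverse function theorem, $h_1$ is defined on a ball of radius $r^{O(\ep_0)}$ and has moderate second derivatives. For a leg,
\[
h_1(0)=O(r^5),\qquad Dh_1(0)=P_{x_1,x_2}+O(r^5).
\]
For the final pair, $h_1(0)=y_0$ and $Dh_1(0)=I_{x',x}$.

For $|y|<2r^{1/4}$, the iterates of both points are orbits along $x_2$ on $[m-n,m+n]$. Lemma \ref{lem:bvp}(i), with $q=m$ and $\kappa=1/2$, gives
\[
|f^m\Delta_{x_1}(y)-f^m\Delta_{x_2}(h_1(y))|\le C\tau^{n/2}.
\]
By the Cauchy estimates, the differentials differ by $O(r^6)$ for $|y|<r^{1/4}$. Let $y=O(r^{1/3})$ be real. By (T), the point $f^m\Delta_{x_1}(y)$ is joined to some $f^m\Delta_{x_2}(y')$ by two legs of length $O(\tau^{n/2})$. By \eqref{eq:Hleg}, the values of $H$ at these points differ by $O(\tau^{\theta n/2})=O(r^7)$. Since $H$ is $f$-invariant, $\hat H_{x_i}$ is also the pullback of $H$ under $f^m\Delta_{x_i}$. This disc is uniformly transverse to $H$, so pulling back loses only moderate factors. Therefore
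\[
|y'-h_1(y)|+\dist\big(\hat H_{x_2}(y'),Dh_1(y)\hat H_{x_1}(y)\big)=O(r^5).
\]

Let $h$ be the composite of these at most $k+1$ maps. Their first derivatives and inverse first derivatives are bounded, and their second derivatives are at most $r^{-1/20}$. Thus $D^2h=O(r^{-1/20})$. The accumulated error is $O(r^5)$ in the points and $O(r^{5-1/20})$ in the subspaces. Only the constants depend on $k$.
\end{proof}

\begin{lemma}\label{lem:holder}
The distribution $H$ is H\"older continuous.
\end{lemma}

\begin{proof}
Let $\omega(r)$ be the supremum of $\dist(H_x,H_{\tilde x})$ over $d(x,\tilde x)\le r$. For such a pair, (T) joins $\tilde x$ to a point $\Delta_x(y_0)$, $|y_0|\le Cr$, by legs of length $O(r)$. Apply Lemma \ref{lem:disc}(ii) to a path from Lemma \ref{lem:paths}, so that $A\to\mathrm{id}$ uniformly as $r\to0$. By \eqref{eq:H} and \eqref{eq:Hleg},
\[
\dist(H_x,H_{\tilde x})\le C\dist(AH^c_x,H^c_x)+Cr^\theta .
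\]
Fix a large integer $J$. Applying \eqref{eq:almost} $J$ times, starting at $0$, we find $y$ with $|y|\le CJr$ and $\dist(\hat H_x(y),A^JH^c_x)\le C_Jr^\theta$. The action of $A$ on the Grassmannian tends to the identity in $C^1$. So for small $r$,
\[
\dist(A^JH^c_x,H^c_x)\ge\tfrac J2\dist(AH^c_x,H^c_x).
\]
Hence $\omega(r)\le CJ^{-1}\omega(CJr)+C_Jr^\theta$ for small $r$, with $C$ independent of $J$. Take $J\ge2C$ and iterate.
\end{proof}

\subsection{Higher regularity}

If $H$ is $C^1$, its curvature $\Omega(v,w)=[v,w]\bmod H$ is a continuous $f$-invariant tensor on $H$ with values in $TM/H$. In the chart \eqref{eq:xi} it is represented by $-d\xi|_H$.

\begin{lemma}\label{lem:curv}
If $H$ is $C^1$, then $E^s\oplus E^u\subset\ker\Omega$. If $H$ is $C^\sigma$ with $1<\sigma<2$, then $S_r(\varphi)=O(r^{\sigma+\theta})$ whenever $\varphi$ is orthogonal to the affine functions.
\end{lemma}

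\begin{proof}
Divide the estimate of Proposition \ref{prop:curl}, with $\sigma=1$, by $r$ and let $r\to0$. This gives $\Omega(E^u,E^s)=0$. For $v\in E^u$ and $w\in E^u\oplus H^c$,
\[
\Omega(v,w)=Df^n\Omega(Df^{-n}v,Df^{-n}w)=O(\tau^{(1-2\ep)n}),
\]
because $TM/H$ is a quotient of $E^c$. The first assertion follows by symmetry.

For $|x-p|\le2r$ put $\hat e_i=e_i-(0,\xi_x(e_i))\in H_x$. The restriction of $d\xi_x(\hat e_1,\cdot)$ to $H_x$ vanishes at $x=p$, so it is $O(r^{\sigma-1})$. It annihilates $E^s_x$, and $\hat e_2$ is $O(r^\theta)$-close to $E^s_x$. Thus $d\xi_x(\hat e_1,\hat e_2)=O(r^{\sigma-1+\theta})$. Moreover, $\xi_x(e_i)$ is linear in $x-p$ up to $O(r^\sigma)$, and $d\xi_x=d\xi_p+O(r^{\sigma-1})$. So $d\xi_x(e_1,e_2)$ is affine up to $O(r^{\sigma-1+\theta})$. Integrate by parts in $S_r(\varphi)$.
\end{proof}

\begin{proposition}\label{prop:C2}
The distribution $H$ is of class $C^2$.
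\end{proposition}

\begin{proof}
Let $\sigma<2$ and $\sigma'$ be nonintegers with
\[
0<\sigma<\sigma'\le\sigma+\theta\min\{\sigma,1\}/6.
\]
We show that $H\in C^\sigma$ implies $H\in C^{\sigma'}$. By Lemma \ref{lem:holder}, finitely many such steps prove the proposition. We use a scaling argument in the manner of Simon \cite{Si}.

\emph{Step 1: rescaling.} Work on a ball $B\subset\R^d$ of radius at most $1$, relatively compact in a chart \eqref{eq:xi}. Let $d_B(x)=\dist(x,\p B)$. For $r\le d_B(x)/2$ let $\omega(x,r)$ be the uniform distance on $B(x,r)$ from $\Lambda$ to the polynomials of degree at most $2$. For noninteger $s<3$, membership in $C^s$ is locally equivalent to $\omega(x,r)=O(r^s)$; see \cite{Ca}. Thus
\[
K_\delta=\sup_{x,r}\frac{d_B(x)^3\,\omega(x,r)}{r^\sigma(r+\delta)^{\sigma'-\sigma}}
\]
is finite for $\delta>0$, and we must show that it stays bounded as $\delta\to0$.

Otherwise choose $\delta_j\to0$ and $(x_j,r_j)$ at which at least half of $K_{\delta_j}\to\infty$ is attained. With $\omega_j=\omega(x_j,r_j)$ we get
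\begin{equation}\label{eq:omega}
r_j\to0,\qquad d_B(x_j)/r_j\to\infty,\qquad r_j^{\sigma'}=o(\omega_j).
\end{equation}
Using a best approximation $Q_j$, write
\[
\Lambda(x_j+r_jX)=Q_j(X)+\omega_j\alpha_j(X).
\]
On the unit ball $|\alpha_j|\le1$, and $\alpha_j$ has distance $1$ from the quadratic polynomials. For $X,t$ in bounded sets and large $j$, its distance from them on $B(X,t)$ is at most $C\max\{t^\sigma,t^{\sigma'}\}$. Comparing the approximating polynomials on consecutive dyadic scales gives local equicontinuity and the bound $C(1+|X|)^{5/2}$. So we may assume that $x_j\to x_\infty$ and that $\alpha_j\to\alpha$ locally uniformly.

It suffices to show that $\alpha$ is a polynomial. Its degree is then at most $2$, which is a contradiction. Below, subspaces without a base point are taken at $x_\infty$, and $\alpha e$ means $\alpha e_\flat$ for $e\in H$.

Call a sequence of functions \emph{tame} if it agrees up to $O(r_j^3)$, on each bounded set, with polynomials having bounded degrees and coefficients. Tame sequences are closed under sums, products, and composition. Put $\nu=\min\{\sigma,1/4\}$. Taylor's formula gives the following examples:
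\begin{itemize}
\item $F_j(r_j\,\cdot)$, if the $F_j$ are holomorphic and uniformly bounded on balls of radius $r_j^{1/3}$;
\item $(F_j(r_j\,\cdot)-F_j(0))/r_j$, if the $DF_j$ have this property;
\item analytic functions of a convergent tame sequence whose oscillation on bounded sets is $O(r_j^\nu)$.
\end{itemize}
The sequence $Q_j$ is tame and has oscillation $O(r_j^\nu)$. By \eqref{eq:omega}, if $\omega_ju_j$ is tame and $u_j\to u$ locally uniformly, then $u$ is a polynomial. All degrees arising below are bounded in terms of $\sigma$. Fix $X$ and put $p_j=x_j+r_jX$.

\emph{Step 2: for $e\in E^u\oplus H^c$, the function $\alpha e$ is polynomial on $X+E^u$.} Choose $e_j\in E^u_{p_j}\oplus H^c_{p_j}$ tending to $e$. The fields
\[
V_j(t)=D\gamma_{p_j}(t)e_j^u+B_{p_j}(t)e_j^c
\]
are holomorphic and uniformly bounded, and they lie in $H$ for real $t$, by Lemma \ref{lem:B} and \eqref{eq:H}. The sequence $X_j(t)=(\gamma_{p_j}(r_jt)-x_j)/r_j$ is tame and tends to $X+t$. The equation $\xi(V_j)=0$ reads
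\[
\omega_j\alpha_j(X_j(t))V_{j,\flat}(r_jt)=V_{j,\sharp}(r_jt)-Q_j(X_j(t))V_{j,\flat}(r_jt).
\]
The right-hand side is tame, which proves the assertion.

In the same way $\alpha e$ is polynomial on $X+E^s$ for $e\in E^s\oplus H^c$. Using $\Delta_{p_j}$ and the fields of Lemma \ref{lem:disc}(i) instead, we find that $\alpha e$ is polynomial on $X+E^c$ for $e\in E^s\oplus E^u$.

\emph{Step 3: for $e\in H^c$, the function $\alpha e$ is polynomial on $X+E^c$.} Identify $E^c_{p_j}$ with $E^c$. Fix a complement of $H^c$ in $E^c$, and represent $\hat H_{p_j}(r_jy)$ as the graph of a linear map $\Gamma_j(y)$ on $H^c$. This subspace is the kernel of $\xi\circ D\Delta_{p_j}$, so $\Gamma_j$ is a fixed rational function of $D\Delta_{p_j}$ and $\Lambda\circ\Delta_{p_j}$. At the limit point, its derivative with respect to $\Lambda$ is $\dot\Lambda\mapsto T\dot\Lambda|_{H^c}$, where $T$ is the inverse of $\xi_{x_\infty}$ on the complement. Hence
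\begin{equation}\label{eq:Gamma}
\Gamma_j(y)=R_j(y)+\omega_j\big(T\alpha(X+y)|_{H^c}+o(1)\big),
\end{equation}
where $R_j$ is tame and has oscillation $O(r_j^\nu)$.

Fix $y_0\in E^c$. Let $h_j$ be given by Lemma \ref{lem:disc}(ii) for $r_jy_0$ and a path from Lemma \ref{lem:paths}. Then $h_j(r_jy)/r_j\to y+y_0$ and $Dh_j(r_jy)\to\mathrm{id}$. Both sequences are tame, and the second has oscillation $O(r_j^\nu)$. Let $\Theta$ denote the action of the linear group in our graph coordinates. By \eqref{eq:almost} and $H\in C^\sigma$,
\[
\Gamma_j(h_j(r_jy)/r_j)=\Theta\big(Dh_j(r_jy),\Gamma_j(y)\big)+O(r_j^{\min\{4\sigma,3\}}).
\]
The error is $o(\omega_j)$, and the derivative of $\Theta$ in its second argument tends to the identity. Inserting \eqref{eq:Gamma}, we see that
\[
y\mapsto\big(\alpha(X+y+y_0)-\alpha(X+y)\big)\big|_{H^c}
\]
is a polynomial whose degree is bounded independently of $y_0$. Thus all distributional derivatives of $\alpha(X+\cdot)|_{H^c}$ of some fixed order are translation invariant, which proves the assertion.

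\emph{Step 4: the mixed components.} Let $e_1\in E^u$ and $e_2\in E^s$ be unit vectors, and approximate them by unit vectors in the strong bundles at $p_j$. Take $\varphi=\p_1^2\psi$ with $\psi\in C^\infty_c((-1,1)^2)$. By Proposition \ref{prop:curl} or Lemma \ref{lem:curv}, and by \eqref{eq:omega}, we have $S_{r_j}(\varphi)=o(\omega_j)$ at $p_j$. The quadratic polynomial $Q_j$ contributes nothing to this integral. Since $X$ is arbitrary, the limit gives
\[
\p_{e_1}^2\big(\p_{e_1}(\alpha e_2)-\p_{e_2}(\alpha e_1)\big)=0
\]
in the sense of distributions. By Step 2, a power of $\p_{e_1}$ annihilates $\alpha e_1$. So a power of $\p_{e_1}$ annihilates $\alpha e_2$. Symmetrically, a power of $\p_{e_2}$ annihilates $\alpha e_1$.

We have shown that $\alpha$ is annihilated by a power of $\p_v$ for each $v$ in a basis of $\R^d$. Hence $\alpha$ is a polynomial.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

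By Proposition \ref{prop:C2}, the tensor $\Omega$ is $C^1$. Its kernel $\mathcal C\subset H$ contains $E^s\oplus E^u$, by Lemma \ref{lem:curv}.

Let $(x,x')$ be an unstable leg, $v\in\mathcal C_x\cap E^c_x$, and $w\in H^c_x$. Put $v'=P_{x,x'}v$ and $w'=P_{x,x'}w$. By \eqref{eq:hol}, the vectors $Df^{-n}v'$ and $Df^{-n}v$ differ by $O(\tau^{(\theta-\ep)n})$, and the same holds for $w$. Invariance of $\Omega$ gives $\Omega(v',w')=O(\tau^{(\theta-3\ep)n})$ for all $n$. Hence $v'\in\mathcal C_{x'}$. The same is true for stable legs. By accessibility $\mathcal C$ has constant rank, so it is a $C^1$ subbundle.

Cauchy's classical argument shows that $\mathcal C$ is involutive. If $Y,Z$ are $C^1$ sections of $\mathcal C$ and $W$ is a $C^1$ section of $H$, then all three brackets lie in $H$. So the identity $dd\xi(Y,Z,W)=0$ reduces to $d\xi([Y,Z],W)=0$.

By the Frobenius theorem, $\mathcal C$ is tangent to a $C^1$ foliation. It has positive codimension, since $H\ne TM$. Every stable or unstable leaf lies in one of its leaves, which contradicts accessibility. Thus $H=TM$, and every $su$-analytic function has empty analytic wave front set. \qed

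\section{Cohomological equations and conjugacies}\label{sec:cor}

The hypotheses of both corollaries pass to iterates, so we keep the conventions of Section \ref{sec:prelim}.

\begin{proof}[Proof of Corollary \ref{cor:liv}]
By \eqref{eq:coh} and uniform continuity of $\Phi$,
\[
\Phi(\gamma_x(t))=\Phi(x)+\sum_{j\ge1}\big(\phi(f^{-j}\gamma_x(t))-\phi(f^{-j}x)\big).
\]
By \eqref{eq:contr}, the series converges on a fixed complex ball, uniformly in $x$. The stable leaves are treated in the same way. So $\Phi$ is $su$-analytic, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
Use exponential charts of an analytic metric on $N$. Let $K\ge1$ be a Lipschitz constant for $F$ on small complex balls in these charts, and choose $m$ with $K\tau^{m/2}<1$. Let $T_n$ be the Taylor polynomial of degree $m$ of $h$ at $f^{-n}x$, and put $p_n(t)=T_n(f^{-n}\gamma_x(t))$. The holomorphic map $F\circ T_{n+1}-T_n\circ f$ vanishes to order $m+1$ at $0$. By \eqref{eq:contr},
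\[
|p_n(t)|\le C|t|,\qquad |F(p_{n+1}(t))-p_n(t)|\le C(\tau^{n/2}|t|)^{m+1}.
\]
By induction on $i$, the points $F^i(p_{n+i}(t))$ stay within $C|t|^{m+1}$ of $p_n(t)$, so they are defined on a fixed complex ball. There $F^n\circ p_n$ converges uniformly. For real $t$ the limit is $h(\gamma_x(t))$, because $p_n(t)-h(f^{-n}\gamma_x(t))=O(\tau^{nm/2})$.

The same argument applies to stable leaves. Thus $\psi\circ h$ is $su$-analytic for every analytic function $\psi$ on $N$. Apply Theorem \ref{thm:main} to the coordinates of an analytic embedding of $N$ in a Euclidean space \cite{Gr}.
\end{proof}

\end{document}
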